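# The Bernoulli property for lemon billiards: all major arcs, and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lemon table is the intersection of two disks of radii $r<R$. We prove that its billiard map is Bernoulli whenever the arc of radius $r$ is at least a semicircle and $R\ge 20r$. When the chord joining the corners is short, which includes every case treated by Fan and Hasselblatt, we find the optimal threshold: it suffices that the centre of the large disk lie outside the table. This proves a conjecture of Bunimovich, Zhang and Zhang for short chords. We also show that their conjecture is false in general.

## 1. Results

Normalize $r=1$. Let the centres $O_r,O_R$ be at distance $b$. The boundary consists of two arcs $\Gamma_r,\Gamma_R$ meeting at two corners. Throughout, $\Gamma_r$ has length $2\pi-2\zeta$ with $0<\zeta\le\pi/2$, so that $R^2=1+b^2+2b\cos\zeta$. Thus
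$$O_R\text{ lies outside the table}\iff b>1\iff R>2\cos(\zeta/2).$$
Let $F$ be the billiard map, with its invariant Liouville measure. *Hyperbolic* means that the Lyapunov exponents are nonzero almost everywhere.

Ergodicity of such tables was observed numerically in [2]. The best previous theorems known to me are these.

- Bunimovich, Zhang and Zhang [1] proved hyperbolicity for $\zeta<\pi/6$ and large $R$. They conjectured hyperbolicity for every major arc whenever $O_R$ lies outside the table.
- Jin and Zhang [9] proved hyperbolicity for $\zeta<\pi/2$ and
$$R\ge\max\Big\{\frac{14.6}{\min(\zeta,\frac\pi2-\zeta)\sin\zeta},\ \frac{147}{\sin^2\zeta},\ 1773.7\Big\}.$$
- Fan and Hasselblatt [5, 6] proved the Bernoulli property for "feasible" $\zeta<\arctan\frac13$ and $R>R_{\rm HF}(\zeta)$. Some values of $\zeta$ are excluded. Their threshold has no closed form, and $R_{\rm HF}(\zeta)\ge30000/\sin^2\zeta>300000$.

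**Theorem 1.** *The map $F$ is hyperbolic and Bernoulli in each of the following cases:*

1. *$0<\zeta\le\pi/2$ and $R\ge20$;*
2. *$0<\zeta\le\pi/9$ and $R>2\cos(\zeta/2)$.*

**Theorem 2.** *The map $F$ is neither ergodic nor hyperbolic*

- *(a) for every $\zeta$ and almost every $R\in(1,2\cos(\zeta/2))$;*
- *(b) for certain tables with $b>1$ and $(b,\zeta)$ arbitrarily close to $(1,3\pi/7)$.*

Part (a) is essentially known (see [1, §1.1]) and is included to show sharpness. Since $\arctan\frac13<\pi/9$, the Fan–Hasselblatt theorem needs no feasibility condition, and its optimal threshold is exactly $2\cos(\zeta/2)$.

Case 1 contains the whole Jin–Zhang range, so it also improves the best hyperbolicity theorem. Case 2 proves the conjecture of [1] for $\zeta\le\pi/9$, and Theorem 2(b) disproves it in general. I do not treat $b=1$, and I do not claim that the constants $20$ and $\pi/9$ are optimal.

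**Method.** We construct a monotone quadratic form, in the spirit of Wojtkowski [12] and Markarian [11]. A series of $m$ reflections in $\Gamma_r$ increases the form by $2m$ units, and each neighbouring visit to $\Gamma_R$ uses up some of them. Sharing reflections between neighbouring visits goes back to [1, 9]. Here the shares are real numbers determined by a $2\times2$ matrix inequality. As in [6], we finish with the local ergodic theorem of Del Magno and Markarian [4]. No estimate from [1, 5, 6, 9] is used.

## 2. Geometry

Put $O_r=(0,0)$ and $O_R=(0,b)$. Measure position on each circle counterclockwise from its lowest point, so that $\Gamma_r=(\zeta,2\pi-\zeta)$ and $\Gamma_R=(-\sigma,\sigma)$. With $h=\cos\zeta\ge0$ we have $R\sin\sigma=\sin\zeta$, $R\cos\sigma=b+h$ and $b\sin\sigma=\sin(\zeta-\sigma)$. Define
$$\beta=\frac bR\cos\sigma=1-\frac{\cos(\zeta-\sigma)}R=1-\frac{1+bh}{R^2}.\tag{1}$$
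Until Section 7 we assume the hypotheses of Theorem 1. Then $b>1$, $\beta>\frac12$ and $2\sigma<\zeta$. In case 2 we may assume $R<20$. Positive constants $c,C$ depend only on the table.

### Lines

An oriented line has a direction angle $\psi$ and angular momenta $p$ and $P=p+b\cos\psi$ about $O_r$ and $O_R$. Put
$$d=\sqrt{1-p^2},\qquad D=\sqrt{R^2-P^2},\qquad \ell=b|\sin\psi|.$$
These are the half-lengths of its two chords and the distance between their midpoints.

A *transition* is a flight from one arc to the other. It goes upward if it leaves $\Gamma_R$, and downward otherwise. Its two chords overlap and neither contains the other. This and a direct expansion give
$$|D-d|<\ell<D+d,\qquad D^2=d^2+\ell^2+2b(h-p\cos\psi).\tag{2}$$

For a tangent vector write $\xi=\delta\psi$, $J=-\delta p$ and $J_R=-\delta P$. Reflection in the small circle fixes $p$ and adds $2\arccos p$ to $\psi$. Reflection in the large circle fixes $P$ and adds $2\arccos(P/R)$. Hence, for any $b>0$,
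$$\begin{aligned}
&m\text{ reflections in }\Gamma_r:&&J\text{ is fixed},\quad \xi\mapsto\xi+2mJ/d;\\
&n\text{ reflections in }\Gamma_R:&&J_R\text{ is fixed},\quad \xi\mapsto\xi+2nJ_R/D;\\
&\text{on upward/downward lines}:&&J_R=J\pm\ell\xi .
\end{aligned}\tag{3}$$
The phase space $M$ consists of two rectangles with coordinates $(\phi,\theta)$, the position and the angle with the tangent. The incoming and outgoing directions are $\phi\mp\theta$. So the Euclidean norm is $\|v\|^2=\frac12(\xi_{\rm in}^2+\xi_{\rm out}^2)$.

### Runs

An *$r$-run* or *$R$-run* is a maximal series of collisions with $\Gamma_r$ or $\Gamma_R$. It is *complete* if it begins and ends with a transition. A complete $R$-run with $n$ collisions is *single* if $n=1$ and *multiple* otherwise. A *corner run* is an $R$-run entered by a flight from a corner and left by a transition. By mirror symmetry we may assume that any given run is counterclockwise.

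Every $R$-run is finite. An infinite $r$-run is a rotation orbit avoiding an arc, so it is periodic and has no transition or corner. A nearly tangent run must traverse its whole arc. Therefore $\sin\theta$ is bounded below on runs of bounded length.

**$R$-runs.** Let the collision angle be $\theta\le\pi/2$, so that $D=R\sin\theta$. Let the positions be $\Phi_1,\dots,\Phi_n$. The transitions have inclinations $\gamma_0=\theta-\Phi_1$ and $\gamma_1=\theta+\Phi_n$, with $\ell_i=b\sin\gamma_i$ and $p_i=R\cos\theta-b\cos\gamma_i$.

For a single run at position $\Phi$ we have $\theta>\sigma/2$ and
$$\bar\ell:=\tfrac12(\ell_0+\ell_1)=\tfrac bRD\cos\Phi\in[\beta D,\tfrac bRD].\tag{4}$$

Call the transitions of multiple runs and corner runs *shallow*. For an outgoing one, $-\sigma\le\Phi_n-2\theta$ and $\Phi_n<\sigma<\Phi_n+2\theta$. The incoming case is symmetric. So every shallow transition satisfies
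$$\theta<\sigma,\qquad \max(\theta,\sigma/2)<\gamma<2\sigma,\qquad 3\theta\le\gamma+\sigma,\qquad p>h.\tag{5}$$

**$r$-runs.** Consider a complete $r$-run with $m$ collisions and angle $\alpha=\pi/2-\chi\le\pi/2$. Then $p=\sin\chi$ and $d=\cos\chi$. Extend it by one step at each end along the small circle. The positions $\phi_j=\phi_0+2j\alpha$ satisfy $|\phi_0|<\zeta$ and $|\phi_{m+1}-2\pi q|<\zeta$ for some integer $q\ge1$, and $q=1$ if $m\le2$.

The two transitions have inclinations $\gamma=\phi_0+\alpha$ and $\gamma'=2\pi q-\phi_{m+1}+\alpha$. Consequently
$$\gamma+\gamma'+2m\alpha=2\pi q,\qquad (m+1)\alpha>\pi-\zeta,\tag{6}$$
$$m=1:\ \ 3\chi<\gamma<\pi-\chi;\qquad m=2:\ \ |\gamma-\tfrac\pi3|<\zeta,\ \ \alpha<\tfrac{\pi+\zeta}3.\tag{7}$$
The same bounds hold for $\gamma'$. If either transition is shallow, then $\alpha<\zeta$ by (5).

## 3. A quadratic form

We assign a *charge* $k>0$ to each transition of each complete $R$-run or corner run, and put
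$$Q=J\xi\pm kJ^2/d\qquad(+\text{ upward},\ -\text{ downward}).$$
By (3), across an $r$-run with charges $k,k'$ at its ends, $Q$ changes by
$$(2m-k-k')J^2/d.\tag{8}$$
Charges $k_0,k_1$ on a complete $R$-run are *admissible* if $Q$ does not decrease across that run, for any tangent vector. Admissibility is preserved by increasing the charges and by taking convex combinations.

Index the incoming and outgoing transitions by $0$ and $1$. Put $a=D/(2n)$, $u_i=d_i/k_i$, $w_i=\ell_i-u_i$ and $Y=\operatorname{diag}(u_0,u_1)$. From (3),
$$\mathbf J:=\binom{J_0}{J_1}=S\binom{\xi_0}{-\xi_1},\qquad S=\begin{pmatrix}\ell_0-a&-a\\-a&\ell_1-a\end{pmatrix}.$$
We shall see that $S$ is invertible. The change of $Q$ across the run is then $\mathbf J^T(Y^{-1}-S^{-1})\mathbf J$.

Choose constants from the first row of this table for which $\beta\ge\beta_0$.

| $\beta_0$ | $k_*$ | $k_c$ |
|---|---|---|
| 0.97 | 2.88 | 3.1 |
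| 0.95 | 3 | 3.17 |
| 0.5 | 8 | 9 |

A *pencil vector* is a nonzero tangent vector to the family of orbits leaving a corner.

**Lemma 3.**

- *(a) On a single run, charges are admissible if and only if $2w_0w_1\le D(w_0+w_1)$. This holds if $u_0+u_1\le\ell_0+\ell_1$.*
- *(b) On a multiple run, $k_0=k_1=k_*$ is admissible.*
- *(c) On every complete $R$-run, $|\xi_0|+|\xi_1|\le C(|J_0|+|J_1|)$.*
- *(d) On the transition leaving a corner run, with charge $k_c$, a pencil vector has $Q\ge0$ and $|J|\ge c|\xi|$.*

*Proof.* *Single runs.* By (4),
$$\det S=\ell_0\ell_1-D\bar\ell\le-\bar\ell(D-\bar\ell)\le-c.$$
This gives (c). It also shows that $S^{-1}$ has a negative direction, so $Y^{-1}-S^{-1}$ has a positive one. That matrix is therefore positive semidefinite exactly when its determinant, $\det(S-Y)/(\det Y\det S)$, is nonnegative. This is the condition $w_0w_1-a(w_0+w_1)\le0$.

Since $w_0+w_1<2D$ and $4w_0w_1\le(w_0+w_1)^2$, the condition holds when $w_0+w_1\ge0$.

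*Multiple runs.* Put $x_i=\ell_i/D$, and suppose by symmetry that $\gamma_1\le\gamma_0$. By (5), $x_0\ge x_1\ge\beta$. We also have $x_0+x_1\ge4\beta$. For $n\ge3$ this follows from $\gamma_i>2\theta$. For $n=2$ the positions are $\Phi\mp\theta$ with $|\Phi|+\theta<\sigma$, and
$$x_0+x_1=4\tfrac bR\cos\theta\cos\Phi\ge4\beta.$$
It follows that $a(1/\ell_0+1/\ell_1)\le1/(3\beta)\le2/3$. By Cauchy–Schwarz, $S\ge\frac13\operatorname{diag}(\ell_0,\ell_1)$. Since $\ell_i>b\sin(\sigma/2)$, this gives (c).

Next, $0<p_1\le p_0$ and (2) give $d_0\le d_1<D(1+x_1)$. Hence $w_i>0$ and
$$\frac D{w_0}+\frac D{w_1}\le\frac1{\max(x_1,4\beta_0-x_1)-\frac{1+x_1}{k_*}}+\frac1{x_1-\frac{1+x_1}{k_*}}.$$
The right side is convex for $x_1\in[\beta_0,2\beta_0]$ and decreasing afterwards. At $\beta_0$ it is below $3.95$, $3.79$ and $3.97$ in the three rows, and at $2\beta_0$ it is below $3$. Thus $a(1/w_0+1/w_1)\le1$. Cauchy–Schwarz gives $S\ge Y$, so $S^{-1}\le Y^{-1}$.

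*Corner runs.* Initially $J_R=D\xi$. After $n$ collisions, (3) gives $J=-\big(\ell-\frac D{2n+1}\big)\xi$. Since $\ell\ge\beta D>D/2$, we get $|J|\ge\ell|\xi|/3\ge c|\xi|$. Moreover,
$$-\frac{d\,\xi}J\le\frac{D+\ell}{\ell-D/3}\le\frac{1+\beta_0}{\beta_0-1/3}\le k_c,$$
which means $Q\ge0$. ∎

### Choice of charges

Use $k_*$ on multiple runs and $k_c$ on corner runs.

For a single run let $\kappa$ be the least admissible common charge. It is the largest eigenvalue of $S^{-1}$ relative to $\operatorname{diag}(1/d_0,1/d_1)$, so it is positive and continuous. By Lemma 3(a), (2) and (4),
$$\kappa\le\frac{d_0+d_1}{\ell_0+\ell_1}\le\min\Big\{1+\frac1\beta,\ \frac1{\beta D}\Big\}.\tag{9}$$
In case 1 we use $k_0=k_1=\kappa$.

In case 2 we need unequal charges. Orient both lines of the single run upward. Then $P_0=-P_1$ and
$$p_i=\bar p+\big(1-\tfrac bR\cos\Phi\big)P_i,\qquad \bar p=b\sin\Phi\sin\theta,\qquad|\bar p|<\sin\zeta.\tag{10}$$
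Let $g(p)=p/\sqrt{1-p^2}$ and
$$\tilde u_i=\ell_i-2P_i\,g(\bar p).$$
Since $\tilde u_0+\tilde u_1=\ell_0+\ell_1$, the charges $d_i/\tilde u_i$ are admissible when both are positive. Use them when $\min_i\tilde u_i\ge0.51$, and use $\kappa$ when $\min_i\tilde u_i\le0.505$. In between, interpolate linearly in $\min_i\tilde u_i$. Then $k_i\le\max(\kappa,1.99)$.

In both cases all charges are at most $9$. On complete runs they are admissible, continuous, and invariant under mirror symmetry and time reversal. Time reversal changes the sign of $Q$.

## 4. The main inequality

**Proposition 4.** *There is $\varepsilon\in(0,1]$ with the following property. If an $r$-run with $m$ collisions is preceded by a complete $R$-run or a corner run, and is followed by a complete $R$-run, then*
$$k+k'\le2m-\varepsilon.$$

### Proof in case 1

Here $b>19$, $\beta\ge0.95$ and $\sigma<0.0501$. All charges are at most $3.17$, and those of single runs are at most $2.06$. This settles $m\ge4$.

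On a shallow transition, (5) gives $D<1$ and
$$D\le\frac{R(\gamma+\sigma)}3\le\frac{1.002}3\Big(\frac\ell{0.95}+1\Big),\qquad\text{so}\qquad D^2\le0.13(1+\ell)^2.\tag{11}$$

**The case $m=3$.** Only the situation with both ends shallow needs an argument. Then (5) and (6) give $2\pi<4\sigma+6\zeta$, so $\zeta-\sigma>0.96$. By (1), $\beta>0.97$. Hence $k+k'\le3.1+2.88<6$.

**The case $m=2$.** Let primes denote quantities at the other end. If $D\ge1.3$ at one end, that end belongs to a single run, and (9) gives $k+k'\le0.81+3.17<4$.

Suppose instead that $D,D'<1.3$. By (2), $\ell,\ell'<2.3$. By (7), $\gamma,\gamma'<5\pi/6$, and therefore $\gamma,\gamma'<0.122$. By (6), $\chi=(\gamma+\gamma')/4<0.061$. Thus $d^2>0.99$ and
$$\ell+\ell'=4bp\cos\chi\cos\tfrac{\gamma-\gamma'}2\ge3.98\,bp.$$
Now (2) gives
$$D^2\ge0.99+\ell^2-0.51(\ell+\ell'),\qquad 1.69>D'^2\ge0.99+\ell'^2-0.51(\ell+\ell').$$
Using $\ell'^2\ge2.5\ell'-1.5625$ in the second inequality yields $0.51\ell'<0.58+0.14\ell$. Hence
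$$D^2>\ell^2-0.65\ell+0.41>\max\{0.3,\ 0.13(1+\ell)^2\}.$$
By (11) this end is not shallow, and (9) gives $k<1.93$. By symmetry $k'<1.93$.

**The case $m=1$.** By (7), $p\le\sin\gamma=\ell/b$ and $p\cos\gamma\le\frac13\sin\gamma$. So at either end,
$$D^2\ge1-\tfrac23\ell+0.99\ell^2+2bh\ge0.887+2bh.\tag{12}$$
The first inequality is incompatible with (11), so the adjacent $R$-run is single. It suffices to show that $\kappa\le1/1.01$. If $\bar\ell\ge1.01$, this follows from (9).

Suppose $\delta:=1.01-\bar\ell>0$. Then $D<1.07$ by (4), so $bh<0.14$ by (12), and $\beta>0.997$ by (1). Using (4) and (12) again gives $D^2<1.027$ and $\ell<0.72$.

Apply Lemma 3(a) with $u_0=u_1=1.01$. With $x=1.01-\ell$, its condition reads $x(x-2\delta)\ge D\delta$.

- If $\ell\le0.6$, then $x\ge0.41$, $D>0.94$ and $\delta<0.073$. So $x(x-2\delta)>0.1>D\delta$.
- If $0.6<\ell<0.72$, then $x>0.29$, $D>0.977$ and $\delta<0.036$. So $x(x-2\delta)>0.06>D\delta$.

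Thus the charges $d_i/1.01$ are admissible, and $\kappa\le1/1.01$. ∎

### Proof in case 2

Suppose an end is shallow. Then $\alpha<\zeta$, and (6) gives $m\ge8$. If only one end is shallow, $k+k'\le9+3$. If both are, (5) and (6) give $2\pi<(2m+2)\zeta$. Then $m\ge9$, while $k+k'\le9+8$.

We may now assume that both adjacent $R$-runs are single. For $m\ge3$ use $k,k'\le1+1/\beta<3$.

For $m=2$, (7) gives $40^\circ<\gamma<80^\circ$ and $d<0.92$. The two inclinations of a single run differ by less than $2\sigma<20^\circ$. Hence $\ell_0+\ell_1>\sin40^\circ+\sin20^\circ>0.98$, and $\kappa<1.96$ by (9). So $k,k'\le1.99$.

It remains to treat $m=1$. Let the collision point be $(\sin\omega,\cos\omega)$. Orient both transitions upward. They make angles $\omega\mp\chi$ with the vertical and have $p=\pm\sin\chi$, where
$$|\omega|+2|\chi|<\zeta.$$
We estimate the line with the upper signs, allowing $\chi$ to have either sign. Put $t=b\sin\omega$ and $\nu=b\cos\omega-1$. Then
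$$d=\cos\chi,\qquad \ell=(1+\nu)\cos\chi+t\sin\chi,$$
$$P=\sin\chi+b\sin(\omega-\chi)=t\cos\chi-\nu\sin\chi .$$
In particular $|P|<b\zeta$. Both lines of the adjacent single run are within $2\zeta$ of the vertical. So for both of them
$$\tilde u_i\ge b(\cos2\zeta-2\zeta\tan\zeta)>0.51,$$
and the charge of our line is $d/\tilde u$.

Let $\lambda=1-b/R$. Since $g'\ge1$, (10) gives $P\,(g(p)-g(\bar p))\ge\lambda P^2$. Therefore
$$\tilde u\ge\ell-2P\tan\chi+2\lambda P^2=d(1-z)+E,$$
where
$$z=t\tan\chi,\qquad E=\nu\,\frac{1+\sin^2\chi}{\cos\chi}+2\lambda P^2 .$$
As $|\chi|<10^\circ$, we have $dz^2\le0.031t^2$. We bound $E$ from below, using $R>b+h$ and $h>0.939$.

- Suppose $\nu\ge0$. Then $\lambda>h/R>0.046$ and $\nu<19$. The formula for $P$ gives
$$t^2\le\frac{2P^2}{\cos^2\chi}+2\nu^2\tan^2\chi\le2.07P^2+1.2\nu.$$
Hence $E\ge\nu+0.092P^2\ge0.044t^2+0.9\nu$.
- Suppose $\nu<0$. Then $b<1/h$, so $\lambda>h/(b+h)>0.46$. Also $|\nu|\le1-\cos\omega\le\min(0.52t^2,\,0.18|t|)$, so $|P|\ge0.95|t|$. Hence
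$$E\ge(0.92\cdot0.95^2-1.05\cdot0.52)t^2\ge0.28t^2.$$

In both cases $E-dz^2\ge0.01(t^2+|\nu|)$. Since $t^2+\nu^2\ge(b-1)^2$, this is at least a constant $\varepsilon_0>0$. Thus $\tilde u\ge d(1-z+z^2+\varepsilon_0)$.

Replacing $\chi$ by $-\chi$ changes the sign of $z$. So
$$k+k'\le\frac1{1-z+z^2+\varepsilon_0}+\frac1{1+z+z^2+\varepsilon_0}<\frac{2(1+z^2)}{1+z^2+z^4}\le2 .$$
The gap is uniform because $z$ is bounded. ∎

## 5. Growth and orbits through corners

Let $\mathcal T$ be the set of collisions with $\Gamma_r$ that come directly from $\Gamma_R$. It is parametrized by a point of the open chord between the corners and an upward direction, so it is open and connected. Let $\mathcal T_0\subset\mathcal T$ be the open set where the preceding $R$-run is complete.

On $\mathcal T_0$, evaluate $Q=J(\xi+kJ/d)$ on the incoming line. This is a continuous form, and it is a product of two symplectic linear coordinates. It never decreases from one visit to $\mathcal T_0$ to the next.

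Let $y_j$ be the successive visits of an orbit to $\mathcal T_0$. For a tangent vector $v$ carried along the orbit, let $Q_j$ and $J_j$ be the values at $y_j$.

**Lemma 5.** *We have $|Q_j|\le C\|v(y_j)\|^2$. At every collision $x$ from $y_j$ until just before $y_{j+1}$,*
$$\|v(x)\|^2\le C\,(Q_{j+2}-Q_{j-1}).\tag{13}$$
*There is $\Lambda>1$ such that $Q_{j+3}\ge\Lambda Q_j$ if $Q_j\ge0$, and $|Q_j|\ge\Lambda|Q_{j+3}|$ if $Q_{j+3}\le0$.*

*Proof.* The first bound follows from $|J|=d\,|\delta\theta|$ and $k\le9$.

By (8) and Proposition 4, $Q_{j+1}-Q_j\ge\varepsilon J_j^2$. Along any run, $\xi$ is an arithmetic progression, so $|\xi|$ is largest on one of its transitions. Lemma 3(c) then gives $\|v(x)\|^2\le C(J_{j-1}^2+J_j^2+J_{j+1}^2)$. This proves (13).

The two bounds give $Q_{j+3}-Q_j\ge c|Q_{j+1}|$. The last statement follows by monotonicity. ∎

**Lemma 6.** *A pencil vector has $J\ne0$ on its first $r$-run. At the end of every $r$-run that is followed by a complete $R$-run, it satisfies $Q>0$ and $Q\ge\varepsilon J^2$.*

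*Proof.* By monotonicity, (8) and Proposition 4, it suffices to treat the first $r$-run. If a corner run precedes it, use Lemma 3(d) and Proposition 4.

Otherwise the run is entered directly from the corner, where $J=d\,\xi$. At its end, $Q=(2m+1-k')J^2/d$. Move the starting point slightly along the small circle, away from $\Gamma_r$. The same $m$ collisions then form a run covered by Proposition 4. By continuity, $k'\le2m$. ∎

**Lemma 7.** *Only countably many orbits go from a corner to a corner.*

*Proof.* For a fixed itinerary, such orbits solve an analytic equation in the initial direction. If there were uncountably many, there would be an interval of them with one itinerary. Its tangent vector would be a pencil vector in both directions of time.

If the itinerary has at least two $r$-runs, Lemma 6 gives $Q>0$ at the end of the first. Its time reversal gives $Q<0$ at the start of the second. This contradicts admissibility.

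If there is no $r$-run, the collision angle is fixed at $\sigma/(n+1)$, so there is no such interval.

Suppose there is exactly one $r$-run. By Lemma 6, $p$ is nonconstant on the family, and we may assume $p>0$. If $\gamma$ and $-\gamma'$ are the directions of the flights entering and leaving the run, then
$$\gamma+\gamma'+2m\arccos p=\text{const}.\tag{14}$$
If the run is entered directly from a corner, then $\gamma=\pm\zeta+\arccos p$. If it is entered from a corner run with $n$ collisions, then
$$p=R\cos\frac{\gamma+\sigma}{2n+1}-b\cos\gamma .$$
From the actual values of $\gamma$ up to $\pi/2$, this function has positive derivative, because $(\gamma+\sigma)/(2n+1)<\gamma$ and $R<2b$. At $\pi/2$ it exceeds $R\cos(\pi/4)>1$. So in this case $\gamma(p)$ continues analytically past $p=1$.

The same two alternatives apply to $\gamma'$. Then (14) makes a positive multiple of $\arccos p$ analytic at $p=1$, which is false. ∎

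## 6. Proof of Theorem 1

### The local ergodic theorem

Write $F_*$ for the derivative. Let $\mathcal R_n^\pm$ consist of $\partial M$ and the points that hit a corner within $n$ steps forward or backward. These sets are closed. Let $\mathcal S^\pm$ be the closure of $\mathcal R_1^\pm\setminus\partial M$; each consists of four straight segments. The billiard map satisfies the Katok–Strelcyn conditions [10, Part V] assumed in [4].

A cone field $\{Q\ge0\}$ on an open set is *invariant* if it is preserved along all orbit segments with both ends in that set. Two fields are *jointly invariant* if segments from either domain to the other map cones into cones.

A point $x$ is *sufficient* if there are $l\in\mathbb Z$, $N>0$ and a neighbourhood $U$ of $F^lx$ with the following properties. The map $F^{-N}$ is smooth on $U$. There is a continuous invariant cone field on $U\cup F^{-N}U$, and at every point of $F^{-N}U$,
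$$\inf_{Q(v)>0}Q(F_*^Nv)/Q(v)>9.$$
The Lyapunov exponents are then nonzero almost everywhere on $\bigcup_jF^jU$. Let $W^u_y$ and $W^s_y$ denote the connected unstable and stable manifolds of a typical point $y$.

**Theorem (Del Magno–Markarian [4, Theorem 4.1], in dimension two).** *A sufficient point has a neighbourhood contained, mod $0$, in one Bernoulli component, provided the following hold.*

- **L1.** *Each $\mathcal R_n^\pm$ is a finite union of compact $C^2$ arcs meeting only at endpoints.*
- **L2.** *Tangents to $\mathcal R_n^-$ in $F^{-N}U$ have $Q\ge0$. Tangents to $\mathcal R_n^+$ in $U$ have $Q\le0$.*
- **L3.** *For almost every $w\in\mathcal S^-$ (by length) and every $K>0$, there are $n>0$, a neighbourhood $V$ of $w$ on which $F^n$ is smooth, and a continuous invariant cone field on $V\cup F^nV$. This field is jointly invariant with the given one, and $Q(F^n_*v)\ge K\|v\|^2$ for $v$ in the cones over $V$. The same holds for $\mathcal S^+$, $F^{-1}$ and $-Q$.*
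- **L4.** *The norms of $F_*^{-n}|T_zW^u_y$ are bounded uniformly in $n>0$, $z\in W^u_y$ and almost every $y\in U$. The same holds for $F^n_*$ on $W^s_y$.*

Our L4 is slightly stronger than the condition in [4]. A *Bernoulli component* is one of finitely many sets that partition an ergodic component and are permuted cyclically by $F$, with Bernoulli return map.

### Verification of the hypotheses

By Lemma 7, all but countably many $x\in\mathcal T$ have an infinite forward or backward orbit. That half-orbit visits $\mathcal T_0$ infinitely often.

Choose $j$ with $\Lambda^j>9$. Number the visits far along the half-orbit so that $y_{-3j},\dots,y_2$ exist, and let $F^Ny_{-3j}=y_0$. Let $U$ be a neighbourhood of $y_0$ on which this part of the itinerary is constant, and such that $U\cup F^{-N}U$ has compact closure in $\mathcal T_0$. By Lemma 5, $x$ is sufficient.

**L1.** By time reversal it suffices to treat $\mathcal R_n^-$. We show by induction that it consists of $\partial M$ and finitely many arcs, each regular and analytic up to and including its endpoints, whose interiors are images of corner pencils. Subdividing then gives L1. For $n=1$ this is clear.

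Such an arc meets $\mathcal S^+$ finitely often, by Lemma 7 and analyticity. Cut it at these points. If the next flight of a piece stays on one circle, $F$ is affine on that piece.

Otherwise the next flight is a transition. The current run has bounded length, so the outgoing lines stay transverse to the source circle. They form a regular analytic arc of lines. Its image in $M$ is regular and analytic, except possibly at an endpoint $s=0$ where the line becomes tangent to the target circle.

We claim that at such an endpoint the angular momentum about the target centre has nonzero derivative. Granting this, $\psi$ is an analytic function $\Psi$ of that momentum. If $\rho$ is the target radius, the image is the graph $\phi=\Psi(\rho\cos\theta)+\theta$, which is analytic up to the boundary.

*Target $\Gamma_R$.* For all but countably many small $s$, the next run is multiple. Lemma 6 gives $0<J/\xi<d/k_*$. By (2) and (3),
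$$J_R/\xi<d/k_*-d+D.$$
Here $D\to0$, while $d$ has a positive limit. So $|J_R|/|\xi|$ is bounded below. Since $(J_R,\xi)\ne0$ at $s=0$, we get $J_R(0)\ne0$.

*Target $\Gamma_r$.* After a corner run, use Lemma 3(d). After a complete $R$-run, use the indices $0,1$ of Section 3 and suppose $J_1(0)=0$. Then $1-|p_1|\asymp s^e$ for some integer $e\ge2$, so
$$J_1^2/d_1\asymp s^{3e/2-2}\to0.$$
Hence $Q\to0$ on the outgoing transition. Lemma 6 and admissibility give $J_0\to0$, and then Lemma 3(c) gives $\xi_1\to0$. This contradicts the regularity of the arc of lines.

**L2.** By Lemma 6 and admissibility, tangents to $\mathcal R_n^-$ have $Q\ge0$ throughout $\mathcal T_0$. At endpoints of arcs this follows by continuity. The time reversal of Lemma 6 gives $Q\le0$ for $\mathcal R_n^+$.

**L3.** By Lemma 7, all but countably many $w\in\mathcal S^-$ have an infinite forward orbit. Let $F^iw$ be the first visit to $\mathcal T_0$, and number the visits from $0$. Near $w$, define cones by pulling back $\{Q\ge0\}$ under $F^i$.

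For $v$ in these cones, Lemma 5 gives
$$Q_{3j+3}\ge\Lambda^jQ_3\ge c\Lambda^j\|v(y_1)\|^2\ge c(w)\Lambda^j\|v\|^2 .$$
Take $j$ large, let $n$ be the time of visit $3j+3$, and use $\{Q\ge0\}$ on $F^nV$.

The orbit of $w$ is not periodic, and it avoids $\mathcal T_0$ before time $i$. So we can shrink $V$ until $V,\dots,F^nV$ are disjoint and $V,\dots,F^{i-1}V$ avoid $U\cup F^{-N}U$. Invariance and joint invariance then follow from the monotonicity of $Q$. For $\mathcal S^+$ use the first backward visit to $\mathcal T_0$ in the same way.

**L4.** By [4, Lemma 3.6], for almost every $y$ the tangents to its unstable manifold have $Q\ge0$ at all points of $\mathcal T_0$. The tangents to its stable manifold have $Q\le0$. We discard the orbits of the exceptional points.

Let $z\in W^s_y$ with $y\in U$, and let $v\in T_zW^s_y$. The points $z$ and $y$ have the same future itinerary. Before the second future visit of $z$ to $\mathcal T_0$, there is a fixed number of steps, and every new run entered has a fixed length. Their collision angles are bounded away from tangency, so by (3) the derivative is uniformly bounded over these steps. From the second visit on, (13) gives
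$$\|F_*^nv\|^2\le C|Q_1|\le C_U\|v\|^2.$$

For $z\in W^u_y$ we have $z\in\mathcal T_0$, since $z$ and $y$ have the same past itinerary. The backward derivative is bounded in the same way as far as the previous visit to $\mathcal T_0$. At earlier collisions, (13) gives $\|F_*^{-n}v\|^2\le CQ_0\le C\|v\|^2$.

### Conclusion

All but countably many points of $\mathcal T$ have a neighbourhood in one Bernoulli component. A connected open planar set stays connected when countably many points are removed. So $\mathcal T$ lies, mod $0$, in a single Bernoulli component. Almost every orbit meets $\mathcal T$, so $F$ is hyperbolic and ergodic.

The number of Bernoulli components divides every return time to $\mathcal T$ that occurs on an open set. Near the orbit through both centres, the return time is $2$. The $r$-run with $\phi_0=0$ and $\alpha=\pi/3$ has $m=2$. It has $\gamma'=\pi/3>2\sigma$, so by (5) it is followed by a single collision with $\Gamma_R$. Near this orbit the return time is $3$. Hence there is one component, and $F$ is Bernoulli. ∎

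## 7. Proof of Theorem 2

We use the fixed-point form of Herman's last geometric theorem [7]. An elliptic fixed point of a smooth area-preserving surface map, with Diophantine rotation number, is surrounded by arbitrarily small invariant circles. They fill a set of positive measure, and the map is smoothly conjugate to a rotation on each. A periodic orbit of this kind therefore excludes both ergodicity and hyperbolicity.

Consider a periodic orbit with one $r$-run of $m$ collisions, one $R$-run of $n$ collisions, and the same $\ell$ on both transitions. Multiplying the four shears in (3) gives the trace $4G-2$, where
$$G=\Big(1-\frac{m\ell}d\Big)\Big(1-\frac{n\ell}D\Big).$$
The orbit is elliptic if $0<G<1$. If $G$ is also a nonconstant analytic function of the parameters, the rotation number is Diophantine for almost all of them.

**(a)** The orbit through both centres has $G=(1-b)(1-b/R)$. For fixed $\zeta$ and $0<b<1$, this lies in $(0,1)$ and is nonconstant.

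**(b)** We construct a symmetric pentagon. (Grigo [8] uses orbits of this shape in tables where $\Gamma_R$ is replaced by a noncircular curve.) Given $b>0$ and $0<\theta<\pi/4$, put
$$\alpha=\frac{\pi-2\theta}3,\qquad R=\frac{b\cos2\theta+\cos\alpha}{\cos\theta}.$$
Start along the horizontal chord of the large circle from position $-\theta$ to position $\theta$. After reflection, the line has direction $2\theta$ and $p=\cos\alpha$. Three reflections in the small circle occur at positions $2\theta+\alpha$, $\pi$ and $2\pi-2\theta-\alpha$, and the path closes by symmetry. It is an orbit of the lemon table provided
$$\theta<\sigma\qquad\text{and}\qquad 2\theta+\alpha>\zeta.\tag{15}$$

For $b=1$ we have $\zeta=2\sigma$ and $R=2\cos(\zeta/2)$, so
$$\cos\frac\zeta2\,\cos\theta=\cos\frac{\alpha+2\theta}2\,\cos\frac{\alpha-2\theta}2 .$$
At $\theta=\pi/14$ we have $\alpha=4\theta$, and this gives $\zeta=\alpha+2\theta=3\pi/7$. For slightly larger $\theta$ we have $0<\alpha-2\theta<2\theta$, so $\zeta<\alpha+2\theta$. Thus (15) holds for such $\theta$, and it persists for $b$ slightly larger than $1$.

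On this orbit $\ell=b\sin2\theta$, $d=\sin\alpha$ and $D=R\sin\theta$. At $(b,\theta)=(1,\pi/14)$,
$$G=\Big(\frac3{2\cos(\pi/7)}-1\Big)\Big(\frac{2\cos(\pi/14)}{\cos(3\pi/14)}-1\Big)=(0.6648\ldots)(1.4939\ldots)\in(0.99,\,0.994).$$
So the pentagon exists and is elliptic on an open set of parameters with $b>1$ and $\zeta<\pi/2$, accumulating at this point. The analytic function $G(b,\theta)$ is nonconstant, since it is unbounded as $b\to\infty$. Almost every parameter in that open set therefore gives a table as in (b). ∎
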